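\documentclass{amsart}
\usepackage[a4paper,twoside]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde X}

\begin{document}
\title[Bulk scaling with Fisher--Hartwig singularities]{Bulk scaling of the finitized bead process\\ with Fisher--Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finitized bead process of Fleming, Forrester and Nordenstam converges in the bulk to Boutillier's bead process. We extend this limit theorem to averages containing, besides local statistics, real exponentials of the bead counting function and non-negative powers of the characteristic polynomials of the lines. These Fisher--Hartwig singularities may lie on different lines and at any mutual distances, microscopic distances included. The asymptotics are found up to a factor $1+o(1)$. Two consequences follow. The bulk limit survives conditioning on the counting function when its deviation is $o(\log N)$, and changes at order $\log N$. Powers of the characteristic polynomials converge to two-dimensional Gaussian multiplicative chaos throughout the subcritical range.
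\end{abstract}

\maketitle

\section{Introduction}

Take a row of parallel unit segments, labelled $t=1,\dots,N-1$, where $N=p+q$ and $p\le q$. Put $r(t)=\min(t,p,N-t)$ particles, or beads, on line $t$, uniformly at random subject to interlacing between neighbouring lines. This is the finitized bead process of Fleming, Forrester and Nordenstam \cite{FFN}. It also describes the eigenvalues of the successive minors of a random projection matrix. The main result of \cite{FFN} is that, near the midpoint of the support of a line, the correlations tend to those of Boutillier's bead process \cite{Bo}. At unit density, and with anisotropy $\gamma\in(-1,1)$, this is the determinantal process on $\Z\times\R$ with kernel
\begin{equation}\label{J}
J_\gamma(s,Y;t,Y')=\begin{cases}
\ \ \frac12\int_{|u|<1}e^{i\pi u(Y'-Y)}\big(\gamma+iu\sqrt{1-\gamma^2}\big)^{s-t}\,du,& s\ge t,\\[3pt]
-\frac12\int_{|u|>1}e^{i\pi u(Y'-Y)}\big(\gamma+iu\sqrt{1-\gamma^2}\big)^{s-t}\,du,& s<t.
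\end{cases}
\end{equation}

Borga, Boutillier, F\'eray and M\'eliot \cite{BBFM} have since obtained this limit at every bulk point, and for more general boundaries. Related local limits for minor processes are in \cite{Me,ANM,NV,Hu}. On the global scale, smooth statistics of such processes have Gaussian fluctuations \cite{BG,GH}.

Neither kind of limit controls the number $H(t,x)$ of beads above $x$ on line $t$, or the characteristic polynomial of the line at $x$, since both receive comparable contributions from all scales. On one line their exponential moments are Hankel determinants with Fisher--Hartwig singularities \cite{DIK,Ch}. For several lines the closest results are those of Bourgade and Falconet \cite{BF} and Keles \cite{Ke}. They concern matrix diffusions rather than minors, and assume that the singularities are at least $N^{\epsilon}$ mean spacings apart.

Our objective is a bulk scaling theorem which includes these quantities. Let $\rho(t,y)$ be the limiting density (\ref{rho}). For $\Imag z\ge0$, and with arguments in $[0,\pi]$, put
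\begin{equation}\label{Lambda}
\Lambda(t,z)=\sum_{y\text{ on line }t}\log(z-y)-\int\log(z-y)\rho(t,y)\,dy .
\end{equation}
For real $z=x$ the real part is the centred logarithm of the modulus of the characteristic polynomial, and the imaginary part is $\pi H(t,x)$, centred. Take bulk points $(t_j,x_j)$ whose mutual distances, in units of the spacing, tend to infinity at any rate. Let $F_j$ be a centred local linear statistic at $(t_j,x_j)$, and let $\Real c_j\ge0$. A special case of Theorem \ref{main} is
\begin{equation}\label{intro}
\E\prod_j\exp\big(F_j+2\Real c_j\Lambda(t_j,x_j)\big)=(1+o(1))\,e^{Q}\prod_j\cZ_j .
\end{equation}
Here $Q$ is an explicit quadratic form in the $c_j$, and $\cZ_j$ is a renormalized average in Boutillier's process. When $F_j=0$ it equals $|G(1+c_j)|^2/G(1+2\Real c_j)$, with $G$ the Barnes function. When $c_j=0$ it is the Laplace functional of (\ref{J}), so that one point with $c_1=0$ gives the bulk limit of \cite{FFN} in integrated form. The theorem also covers singularities a bounded number of spacings apart. We do not treat negative powers of the characteristic polynomial, or points at the edge.

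Section 2 describes the model, and Section 3 gives estimates on a single line. Section 4 contains the main tool, an integration by parts formula involving all the lines. It shows that weighting by a smooth statistic displaces the beads by an explicit amount. In Section 5 we prove joint local convergence at several points. These are combined in Section 6. As in \cite{BF,Ke}, and going back to Johansson \cite{Jo}, we remove the long-range part of each singularity by integration by parts. Here this is done one scale at a time, while the singularities are moved along with the beads, and so it can be continued down to the microscopic scale. Section 7 gives the applications to conditioning and to multiplicative chaos.

\section{The model and its limit shape}

Throughout, $\delta N\le p\le q$ for a fixed $\delta>0$, which we decrease when necessary. Constants $C$ may depend on $\delta$ and on the observables under study, but not on $N$. We write $n=N-t$.

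A configuration is an array $0<T_{ij}<1$ ($i\le p$, $j\le q$) increasing in both indices. Line $t$ carries the entries with $j-i+p=t$, and lines $0$ and $N$ are empty. The uniform measure is invariant under $(t,x)\mapsto(N-t,1-x)$. By \cite[Section 3]{FFN}, line $t$ has density proportional to
\begin{equation}\label{JUE}
\prod_{i<j}(x_i-x_j)^2\prod_i x_i^{|p-t|}(1-x_i)^{|q-t|}.
\end{equation}

Let $\lambda_1^t\le\dots\le\lambda^t_n$ list the beads on line $t$ together with $(p-t)_+$ copies of $0$ and $(q-t)_+$ copies of $1$. By \cite[Section 4]{FFN} the lines form a Markov chain, given by
\begin{equation}\label{fwd}
g_t(z):=\frac{\prod_i(z-\lambda^{t+1}_i)}{\prod_i(z-\lambda_i^t)}=\sum_{i=1}^{n}\frac{\omega_{t,i}}{z-\lambda^t_i},
\end{equation}
where the vectors $\omega_t$ are independent and uniform on the simplex. Applying this to the reflected process gives
\begin{equation}\label{bwd}
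\frac1{z(z-1)g_t(z)}=\sum_y\frac{\omega'_y}{z-y}.
\end{equation}
The sum has $t+1$ terms, namely the beads on line $t+1$ and some copies of $0$ and $1$. Given lines $t+1,t+2,\dots$, the vector $\omega'$ is uniform on the simplex.

To describe the limit shape, set $\mu_t=(pn+qt)/N^2$, $R_t=2\sqrt{pqtn}/N^2$, $\tau_t=t/n$ and
\[
z_t(\zeta)=\mu_t+\frac{\sqrt{pq}}{N^2}\Big(n\zeta+\frac t\zeta\Big),\qquad
k(\zeta)=z_t(\zeta)-z_{t+1}(\zeta)=\frac{p-q+\sqrt{pq}\,(\zeta-1/\zeta)}{N^2}.
\]
The map $z_t$ takes $\{|\zeta|^2>\tau_t\}$ conformally onto the complement of $[\mu_t-R_t,\mu_t+R_t]$. Let $\zeta(t,z)$ be its inverse. For $x=\mu_t+R_t\cos\theta$, $0<\theta<\pi$, put $\zeta(t,x)=\sqrt{\tau_t}\,e^{i\theta}$ and
\begin{equation}\label{rho}
\rho(t,x)=\frac{NR_t\sin\theta}{2\pi x(1-x)},\qquad
\gamma(t,x)=\frac{(N-2t)x+t-p}{2\sqrt{tn\,x(1-x)}}.
\end{equation}
Elsewhere $\rho=0$. The bulk is $\cB=\{(t,x):\delta N\le t\le(1-\delta)N,\ \sin\theta\ge\delta\}$. Distances between points are measured in the coordinates $(t/N,x)$.

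With $z=z_t(\zeta)=z_t(\tau_t/\zeta)$, $k=k(\zeta)$ and $k^*=k(\tau_t/\zeta)$, direct calculation gives
\begin{equation}\label{alg}
z(1-z)=nt\,kk^*,\qquad \frac1k+\frac1{k^*}=\frac{p-t}z+\frac{q-t}{z-1},\qquad nt(k-k^*)=N\zeta z_t'(\zeta).
\end{equation}
At $t=0$ these are read by continuity in $t$. Solving the first two for $1/k$, and inspecting its poles and its jump, we get
\begin{equation}\label{stieltjes}
\frac1{k(\zeta(t,z))}=\int\frac{\rho(t,y)\,dy}{z-y}+\frac{(p-t)_+}z+\frac{(q-t)_+}{z-1}.
\end{equation}
In particular $\rho(t,\cdot)$ has mass $r(t)$. Since $y(1-y)\rho(t,y)$ is a multiple of a semicircle density,
\begin{equation}\label{semi}
\int\frac{y(1-y)\rho(t,y)\,dy}{N(z-y)(w-y)}=\frac{\tau_t}{\zeta(t,z)\zeta(t,w)-\tau_t}.
\end{equation}

For points $P=(t,z)$ and $P'=(t',z')$ define
\[
\Gamma(P,P')=-\log\Big(1-\frac{\tau_{\min(t,t')}}{\zeta(P)\zeta(P')}\Big).
\]
We write $\bar P$ when $\zeta(P)$ is to be replaced by its conjugate. For real $z$ the value $\Gamma(P,\bar P)$ would be infinite, and we define it to be $\log(2\pi\rho R_t\sin\theta)$. The quadratic form in (\ref{intro}), for points $P_j$ with charges $c_j\in\mathbb C$, is
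\begin{equation}\label{Q}
Q=\Real\sum_{i,j}\big(c_ic_j\Gamma(P_i,P_j)+c_i\bar c_j\Gamma(P_i,\bar P_j)\big).
\end{equation}

\section{Estimates on a single line}

Let $X_t(f)$ be the sum of $f$ over the beads of line $t$, and let $\tX_t(f)=X_t(f)-\int f\rho$. Centring by the exact mean is denoted $A^\circ=A-\E A$. Put
\[
m_t(z)=X_t\Big(\frac1{z-\cdot}\Big),\qquad M_t(z)=\sum_{i=1}^n\frac1{z-\lambda_i^t},\qquad e_t(z)=\E\tX_t\Big(\frac1{z-\cdot}\Big).
\]
We write $A\prec b$, or $A=O_\prec(b)$, if $\|A\|_{L^\ell}\le(C\ell)^Cb$ for all $\ell\ge1$. Such bounds can be multiplied, summed and integrated, so Cauchy's estimate applies to them. For martingale differences their squares add, by Burkholder's inequality.

Call $(t,z)$ \emph{admissible} if $t\le(1-\delta)N$, $\Imag z\ge\delta/N$, and either $(t,\Real z)\in\cB$ or $\Imag z\ge\delta(1+|z|)$. Set
\[
D=D(z)=\frac{N|\Imag z|}{1+|z|}.
\]
At admissible points $k=k(\zeta(t,z))$ satisfies $|k|\asymp(1+|z|)/N$, so that $|k|/\Imag z\asymp1/D$.

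\begin{lemma}\label{conc}
For every $t$, every non-real $z$ and every real $a$,
\begin{equation}\label{subg}
\log\E\exp\big(a\,|\Imag z|\,|m_t^\circ(z)|\big)\le C(1+a^2).
\end{equation}
At admissible points $|e_t(z)|\le CN/((1+|z|)D^2)$, and hence $m_t(z)\prec N/(1+|z|)$.
\end{lemma}

\begin{proof}
We use a finite rank comparison, in the spirit of \cite{BD}. The kernel of (\ref{JUE}) is the projection onto the space $V$ of polynomials of degree less than $r(t)$ times the square root of the weight. Let $|z'-z|=|\Imag z|/2$, $\phi(y)=(z-y)/(z'-y)$ and $f=\log|\phi|^2$, so that $|f|\le C$. For $j\in\Z$, weighting by $e^{jX_t(f)}$ replaces $V$ by $\phi^jV$. These spaces share a subspace of codimension at most $|j|$, so the mean of $X_t(f)$ changes by at most $C|j|$. This bounds the derivative of the convex function $a\mapsto\log\E e^{aX_t(f)^\circ}$ at the integers, and the function is therefore at most $C(1+a^2)$. Now $X_t(f)^\circ=2\Real(\Lambda^\circ(t,z)-\Lambda^\circ(t,z'))$ and $m_t^\circ=\partial_z\Lambda^\circ$. Expressing this derivative as an integral of the real part over the circle of points $z'$, we obtain (\ref{subg}) from Jensen's inequality.

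Integration by parts in (\ref{JUE}) with the vector field $x(1-x)/(z-x)$ gives
\[
\E\Big[M_t\Big(M_t-\frac{p-t}z-\frac{q-t}{z-1}\Big)\Big]=\frac{nt}{z(z-1)}.
\]
By (\ref{alg}) and (\ref{stieltjes}) this says $e_t\cdot(\E M_t-1/k^*)=-\E(m_t^\circ)^2$. Both $\E M_t$ and $-1/k^*$ lie in the closed lower half-plane. At an admissible point one of them has imaginary part below $-N/(C(1+|z|))$, and the bound on $e_t$ follows.
\end{proof}

\begin{lemma}\label{step}
At an admissible point let $U_t=nkg_t(z)$ and $u_t=k(ng_t(z)-M_t(z))$. Then $U_t-1\prec D^{-1/2}$, $\log U_t\prec D^{-1/2}$ and
\[
(\log U_t)^\circ=k\,m_t^\circ(z)+u_t+u_t'+O_\prec(D^{-3/2}),
\]
where $u_t'\prec1/D$ is a function of lines $t$ and $t+1$ with mean zero given line $t$.
\end{lemma}

\begin{proof}
Write $\omega_i=w_i/\sum_j w_j$ with independent standard exponentials $w_i$. The sum is independent of $\omega$, so Jensen's inequality gives $\|\sum(n\omega_i-1)b_i\|_\ell\le\|\sum(w_i-1)b_i\|_\ell\le C\ell(\sum|b_i|^2)^{1/2}$. Take $b_i=1/(z-\lambda_i^t)$, for which $\sum|b_i|^2=|\Imag M_t|/\Imag z$. By Lemma \ref{conc},
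\[
u_t\prec D^{-1/2},\qquad U_t-1-u_t=kM_t-1\prec1/D.
\]
Also $1/U_t\prec1$. This is deterministic if $\Imag z\ge\delta(1+|z|)$, and otherwise follows by applying the same moment bound to (\ref{bwd}). As $g_t$ and $1/k$ lie in the lower half-plane, $\log U_t$ is the principal value, and $\log U_t\prec1$. The inequality
\[
|\log U-(U-1)+\tfrac12(U-1)^2|\le C|U-1|^3(1+|\log U|)
\]
now gives $\log U_t=kM_t-1+u_t-u_t^2/2+O_\prec(D^{-3/2})$. Given line $t$, the mean of $u_t^2$ is $-k^2(n\,\partial_zM_t+M_t^2)/(n+1)$, which fluctuates by $O_\prec(D^{-2})$. Take for $u_t'$ the conditionally centred part of $-u_t^2/2$.
\end{proof}

\section{Integration by parts}

Fix $(s,z)$ with $(s,\Real z)\in\cB$ and $\Imag z\ge1/N$. Let $\zeta=\zeta(s,z)$ and $D=D(z)$, and define
\[
z^t=\begin{cases}z_t(\zeta),&t\le s,\\ z_t(\tau_s/\zeta),&t\ge s,\end{cases}
\qquad\qquad b_t(y)=\frac{y(1-y)}{N(z^t-y)}.
\]
The path $z^t$ approaches the real axis along a straight line, reaches $z$ at $t=s$, and recedes along another. Since $\arg\zeta$ stays away from $0$ and $\pi$, both lines make an angle at least $1/C$ with the axis. Hence $(t,z^t)$ is admissible for $t\le(1-\delta)N$, and $D_t:=D(z^t)\asymp D+|t-s|$. The value $\zeta(t,z^t)$ is $\zeta$ for $t\le s$ and $\zeta\tau_t/\tau_s$ for $t\ge s$. So (\ref{semi}) gives
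\begin{equation}\label{cov}
-\int\frac{b_t(y)\rho(t,y)}{w-y}\,dy=\zeta\partial_\zeta\,\Gamma\big((s,z),(t,w)\big).
\end{equation}

\begin{prop}\label{ibp}
There are a random variable $S$ and a first order differential operator $\nabla$ in the weights $\omega$ such that $\E[SF]=\E[\nabla F]$ for every $C^1$ function $F$ of the bead positions, and the following hold.
\begin{enumerate}
\item[(a)] $S-\zeta\partial_\zeta\Lambda(s,z_s(\zeta))\prec ND^{-3/2}$.
\item[(b)] Let $t_0\le(1-\delta)N$, and attach to the beads $y$ of line $t_0$ numbers $\pi_y$, depending only on that line, with $\sum|\pi_y|\le1$. Then $\sum_y\pi_y(\nabla y-b_{t_0}(y))\prec D^{-4/3}$.
\end{enumerate}
\end{prop}

Part (a) is a martingale expansion along characteristics, as in \cite{GH}. Part (b) uses the fact that perturbations of the roots of (\ref{fwd}) evolve by substochastic matrices, which is also exploited in \cite{BX}. The point here is that the accumulated error is, to leading order, a martingale for the \emph{reversed} chain.

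\begin{proof}
Represent $\omega_t$ by exponentials $w_{t,i}$ as above, and put
\[
v_{t,i}=\zeta\partial_\zeta\frac{k(\zeta)}{z_t(\zeta)-\lambda_i^t},\qquad
\nabla=\sum_{t<s}\sum_i v_{t,i}w_{t,i}\frac{\partial}{\partial w_{t,i}},\qquad
S=\sum_{t<s}\sum_i v_{t,i}(n\omega_{t,i}-1).
\]
As $v_{t,i}$ depends only on earlier weights, $\E\nabla F=\E[F\sum v_{t,i}(w_{t,i}-1)]$. Integrability is clear from (\ref{resp}) and (\ref{pf}) below, which show that $\nabla y$ is bounded. Averaging over the totals $\sum_iw_{t,i}$ gives $\E\nabla F=\E[SF]$.

(a) For $t<s$ we have $z^{t+1}=z^t-k$. By Lemma \ref{conc} and Taylor's formula,
\[
\Lambda^\circ(t+1,z^{t+1})-\Lambda^\circ(t,z^t)=-k\,m^\circ_{t+1}(z^t)+(\log U_t)^\circ+O_\prec(D_t^{-2}).
\]
Moreover $k(m_{t+1}^\circ-m_t^\circ)=k\,\partial_z(\log U_t)^\circ\prec D_t^{-3/2}$. By Lemma \ref{step} the increment is therefore $u_t+u_t'+O_\prec(D_t^{-3/2})$. Summing from $t=0$ gives
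\[
\Lambda^\circ(s,z_s(\zeta))=\sum_{t<s}u_t+O_\prec(D^{-1/2}).
\]
This holds uniformly as $\zeta$ varies in a disc of radius $|\zeta|D/(CN)$, and $S=\zeta\partial_\zeta\sum u_t$. Cauchy's estimate gives (a) for $\Lambda^\circ$. The mean contributes only $\zeta z_s'(\zeta)e_s(z)=O(N/D^2)$.

(b) Let $y$ be a bead on line $t+1$. By (\ref{bwd}), $-1/g_t'(y)=y(1-y)\omega'_y$. Differentiating the equation $g_t(y)=0$ gives
\begin{equation}\label{resp}
\nabla y=\sum_iP_{yi}\nabla\lambda_i^t+y(1-y)\omega_y'\sum_i\frac{\omega_{t,i}v_{t,i}}{y-\lambda^t_i},\qquad
P_{yi}=\frac{y(1-y)\omega'_y\omega_{t,i}}{(y-\lambda_i^t)^2},
\end{equation}
where $v_{t,i}=0$ for $t\ge s$. We have $P_{yi}\ge0$ and $\sum_iP_{yi}=1$. At the copies of $0$ and $1$, both $\nabla\lambda_i^t$ and $b_t$ vanish. Partial fractions and $g_t(y)=0$ give
\begin{equation}\label{pf}
\begin{aligned}
\sum_iP_{yi}b_t(\lambda_i^t)&=b_t(y)+\frac{y(1-y)\omega_y'\,z^t(1-z^t)g_t(z^t)}{N(z^t-y)^2},\\
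\sum_i\frac{\omega_{t,i}v_{t,i}}{y-\lambda^t_i}&=-\frac1n\,\zeta\partial_\zeta\frac{U_t}{z_t(\zeta)-y}\qquad(t<s).
\end{aligned}
\end{equation}
Write $\varepsilon(y)=\nabla y-b_{t+1}(y)$, and likewise on line $t$, and put $k_t=z^t-z^{t+1}$. By the first and third identities of (\ref{alg}), the double poles in (\ref{pf}) together contribute $y(1-y)k_t\,t\omega'_yU_t/(N(z^t-y)^2)$ to (\ref{resp}), for $t<s$ as well as for $t\ge s$. Expanding $b_{t+1}-b_t$, we find
\begin{equation}\label{rec}
\varepsilon(y)=\sum_iP_{yi}\varepsilon(\lambda_i^t)+\frac{y(1-y)k_t\,(t\omega'_yU_t-1)}{N(z^t-y)^2}
-\mathbf 1_{t<s}\frac{y(1-y)\omega_y'\,\zeta\partial_\zeta U_t}{n(z^t-y)}+O(D_t^{-3}).
\end{equation}

Iterate from line $t_0$ back to the empty line $0$. The last three terms at step $t$ are then summed against coefficients $\pi_y^{t+1}$, with $\sum_y|\pi^{t+1}_y|\le1$. These depend only on lines $t+1,\dots,t_0$, because the entries $P_{yi}$ between beads are determined by the two lines concerned. In particular $\sum_y|\pi_y^{t+1}|\omega_y'\prec1/(t+1)$. Split
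\[
t\omega_y'U_t-1=\big((t+1)\omega'_y-1\big)+\omega_y'\big(t(U_t-1)-1\big).
\]
By (\ref{bwd}) the first part yields martingale differences, for decreasing $t$, of size $O_\prec(D_t^{-2})$. Their sum is $O_\prec(D^{-3/2})$. Since $\zeta\partial_\zeta U_t\prec ND_t^{-3/2}$, all other contributions at step $t$ are $O_\prec(ND_t^{-5/2}/(t+1))$. Their sum is $O_\prec(D^{-3/2}+N^{-3/2}\log N)$, which proves (b).
\end{proof}

\section{Correlation functions}

For $l\le r(t)$ let $\phi_l^t$ be the orthonormal Jacobi function of degree $r(t)-l$ for the weight in (\ref{JUE}). Put
\[
\sigma_l^t=\sqrt{(t+1-l)(N-t-l)},\qquad
B_t=-\frac{\sqrt{x(1-x)}}{\sigma_0^t}\Big(\frac d{dx}+\frac{p-t}{2x}-\frac{q-t}{2(1-x)}\Big).
\]
With suitable signs, the differentiation formulas for Jacobi polynomials read $B_t\phi_l^t=(\sigma_l^t/\sigma_0^t)\phi_l^{t+1}$ and $B_t^*\phi_l^{t+1}=(\sigma_l^t/\sigma_0^t)\phi_l^t$. By \cite[Proposition 5.1]{FFN} the process is determinantal. After normalizing the polynomials and conjugating, the kernel given there is
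\begin{equation}\label{K}
K_{s,t}(x,y)=\begin{cases}
\ \ \sum_{l=1}^{\min(r(s),r(t))}\Big(\prod_{j=t}^{s-1}\sigma_l^j/\sigma_0^j\Big)\phi_l^s(x)\phi_l^t(y),&s\ge t,\\[4pt]
-\sum_{l\le0}\Big(\prod_{j=s}^{t-1}\sigma_0^j/\sigma_l^j\Big)\phi_l^s(x)\phi_l^t(y),&s<t.
\end{cases}
\end{equation}
Every ratio in (\ref{K}) is at most $1$. So $K_{s,t}$ and $B_sK_{s,t}$ are contractions on $L^2(0,1)$.

The \emph{local process} at $(t,x)\in\cB$ is the image of the beads under $(t',y)\mapsto(t'-t,\rho(t,x)(y-x))$. For a single point the next result is essentially that of \cite{FFN,BBFM}. We need several moving points, and use the spectral projection method of \cite{Ol}.

\begin{prop}\label{local}
Let $P_1,\dots,P_\nu\in\cB$ satisfy $N|P_i-P_j|\to\infty$ for $i\ne j$, and $\gamma(P_j)\to\gamma_j$. Then the local processes converge jointly to independent processes with kernels $J_{\gamma_j}$. All moments of bounded, compactly supported linear statistics converge as well.
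\end{prop}

\begin{proof}
Work in the local coordinate $Y$ of one point, on lines at a fixed distance from it. By (\ref{rho}), the coefficients of $B_t$ converge locally uniformly, with their derivatives, to those of $B=\gamma-\pi^{-1}\sqrt{1-\gamma^2}\,\partial_Y$. Regard $B_t^*B_t$ and $B_tB_t^*$ as the self-adjoint operators diagonal in the Jacobi bases. They converge on $C_c^\infty(\R)$, a core for $B^*B$, and hence in the strong resolvent sense. On this core
\[
K_{t,t}=\mathbf 1_{[0,1)}(B_t^*B_t),\qquad K_{t+1,t}^*=K_{t,t}B_t^*,\qquad K_{t,t+1}^*=-F(B_tB_t^*)B_t,
\]
where $F(E)=E^{-1}\mathbf 1_{E\ge1}$. As $B^*B$ has no eigenvalues, these contractions converge strongly. Taking products, $K_{s,t}^*$ converges strongly to the adjoint of the corresponding block $J_{s,t}$ of (\ref{J}).

Let $I$ be a bounded interval. Since $\|B_sK_{s,t}\|\le1$, we can write $\mathbf 1_IK_{s,t}=\iota T_N$, where $T_N:L^2(\R)\to H^1(I)$ is uniformly bounded and $\iota:H^1(I)\to L^2(I)$ is the inclusion. The adjoint $\iota^*$ is Hilbert--Schmidt and has dense range. So $T_N^*$ converges strongly, and $\mathbf 1_IK_{s,t}\to\mathbf 1_IJ_{s,t}$ in Hilbert--Schmidt norm.

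Now let $I$ and $I'$ be windows at two different points. We claim that $\|\mathbf 1_IK_{s,t}\mathbf 1_{I'}\|_{\rm HS}\to0$. If $s-t$ is bounded, this holds because $I'$ escapes to infinity. If $|s-t|\to\infty$, use that $\|\mathbf 1_IK_{s,t}\|_{\rm HS}$ decreases as $t$ moves away from $s$, by (\ref{K}), and that $\|\mathbf 1_IJ_{s,t}\|_{\rm HS}\to0$ as $|s-t|\to\infty$.

Joint cumulants of linear statistics are finite sums of traces of cyclic products of such blocks, and the means are squared Hilbert--Schmidt norms because $K_{t,t}$ is a projection. So all cumulants converge, and those involving two different points tend to zero. The limiting statistics have exponential moments and are determined by their moments.
\end{proof}

\section{Bulk scaling}

A \emph{local observable} $\cO$ consists of a real function $f\in C^1_c(\Z\times\R)$ and finitely many \emph{insertions} $(s_i,Y_i,c_i)$. Here $s_i\in\Z$, $\Imag Y_i\ge0$ and $c_i\in\mathbb C$, with $\Real c_i\ge0$ if $Y_i$ is real. Its \emph{charge} is $c=\sum c_i$. Its value at $P=(t,x)\in\cB$ is, with $\rho=\rho(t,x)$,
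\[
\cO(P)=\sum_s\tX_{t+s}\big(f(s,\rho(\,\cdot-x))\big)+2\Real\sum_ic_i\Lambda(t+s_i,x+Y_i/\rho).
\]
We allow $Y_i$ and $c_i$ to depend on $N$, provided they converge and $\Real c_i\ge0$ whenever the limit of $Y_i$ is real.

For $L\ge1$ let $\cO^L$ be $\cO$ with the extra insertions $(s_i,Y_i+iL,-c_i)$. Its test functions are in $L^2(\R)$, so it also defines a centred linear statistic of Boutillier's process. Write $\E_\gamma$ for expectation in that process, and set
\begin{equation}\label{Z}
\cZ_\gamma(\cO)=\lim_{L\to\infty}(\pi L)^{-|c|^2}\,\E_\gamma\exp\cO^L .
\end{equation}

\begin{thm}\label{main}
Let $P_j=(t_j,z_j)$, $1\le j\le\nu'$, be points with $(t_j,\Real z_j)\in\cB$, and let $0\le\nu\le\nu'$. For $j\le\nu$ suppose that $z_j$ is real, that $\gamma(P_j)\to\gamma_j$, and that $N|P_i-P_j|\to\infty$ for $i<j$. Let $\cO_j$ be a local observable of charge $c_j$. For $j>\nu$ suppose that $\Imag z_j\le1$ and $N\Imag z_j\to\infty$, and let $c_j\in\mathbb C$ be bounded. Then the limits (\ref{Z}) exist in $(0,\infty)$, and with $Q$ as in (\ref{Q}),
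\begin{equation}\label{mainf}
\E\exp\Big(\sum_{j\le\nu}\cO_j(P_j)+2\Real\sum_{j>\nu}c_j\Lambda(P_j)\Big)=(1+o(1))\,e^{Q}\prod_{j\le\nu}\cZ_{\gamma_j}(\cO_j).
\end{equation}
\end{thm}

Any sequence of configurations of finitely many singularities in $\cB$ has a subsequence which splits into clusters of this kind, so all mutual distances are covered.

For a single real insertion and $f=0$, only one line is involved, and it carries the sine process. Basor and Widom \cite{BW} evaluated the Wiener--Hopf determinant on $(0,R)$ with symbol $\big(\frac{\xi-0i}{\xi-i}\big)^{\alpha}\big(\frac{\xi+0i}{\xi+i}\big)^{\beta}$, $\Real(\alpha+\beta)>-1$. After regularization and division by its exponential factor, it is asymptotic to $(R/2)^{\alpha\beta}G(1+\alpha)G(1+\beta)/G(1+\alpha+\beta)$. This quantity is $\E_\gamma\exp\cO^L$ when $R=2\pi L$, $\alpha=c$ and $\beta=\bar c$. Hence in this case
\begin{equation}\label{barnes}
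\cZ_\gamma(\cO)=\frac{|G(1+c)|^2}{G(1+2\Real c)}.
\end{equation}

\subsection*{Regular observables}
We first work with \emph{regular} observables. For these $\Imag Y_i\ge1$, and $f$ is a $C^1$ function on finitely many lines with $|f|+|f'|\le C/(1+Y^2)$. The function $f$ may depend on $N$, provided it converges locally uniformly. Let $\chi$ be a smooth cutoff equal to $1$ near all the $\Real Y_i$. Then
\[
(1-\chi(Y))\log(Y_i-Y)-2\log(Y_i+i-Y)+\log(Y_i+2i-Y)
\]
is smooth and has the decay just stated. So every local observable splits as
\begin{equation}\label{split}
\cO=\cO_{\rm reg}+\tX(g),
\end{equation}
where $\cO_{\rm reg}$ is regular and has the same charge. The function $g$ has fixed compact support and is uniformly bounded above. As $N\to\infty$ it converges in $L^1$, and locally uniformly off a finite set.

\begin{lemma}\label{trunc}
Let $P_1,\dots,P_\nu$ be as in Theorem \ref{main}, let the $\cO_j$ be local or regular, and let the numbers $L_j\ge1$ converge to finite limits. Then
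\[
\E\exp\sum_j\cO_j^{L_j}(P_j)\longrightarrow\prod_j\E_{\gamma_j}\exp\cO_j^{L_j},
\]
with the limiting data on the right.
\end{lemma}

\begin{proof}
Apply (\ref{split}) to $\cO_j^{L_j}$. The term $\tX(g)$ is a functional of the local process which is almost surely continuous in the limit. The regular part has test functions which are $O(1/|Y|)$. By Lemma \ref{conc}, $\E\sum_{|Y|>T}Y^{-2}\le C/T$ on each line, and the same holds for the integral against $\rho$. Since $\operatorname{Var}X_t(\phi)\le\E X_t(\phi^2)$, the part beyond $T$ has variance $O(1/T)$. Proposition \ref{local} thus gives joint convergence in law, once the mean of the regular part is shown to tend to zero.

For the term with $f$ this follows from Proposition \ref{local} and the tail bound. For the insertions, consider $\rho^{-1}e_t(x+Y/\rho)$ on $\Imag Y>0$. Its imaginary part tends to zero for the same reason. By Lemma \ref{conc} these functions form a normal family whose limits are $O((\Imag Y)^{-2})$. So they tend to zero, and we integrate along the segments from $Y_i$ to $Y_i+iL_j$. Finally, Lemma \ref{conc} and the upper bound on $g$ give uniform integrability of the exponentials.
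\end{proof}

\subsection*{Removal of the large scales}
Suppose that all $\cO_j$ are regular, and let $W$ be the exponent in (\ref{mainf}). List all its insertions, including those with $j>\nu$, as $(t_a,w_a,c_a)$. Thus $\Imag w_a\ge1/(CN)$. Put
\[
W_h=W-2\Real\sum_ac_a\Lambda(t_a,w_a+ih).
\]
Let $Q_\infty$ and $Q_h$ be the form (\ref{Q}) evaluated on the insertions of $W$ and of $W_h$. To \emph{shift} $P_j$ means to translate all test functions attached to it by the same real number.

\begin{prop}\label{flow}
Let $C\le L_0\le N$ and $h_0=L_0/N$. The points $P_j$ can be shifted by $O(N^{-1}\log N)$ so that the shifted version $\widehat W_{h_0}$ of $W_{h_0}$ satisfies
\[
\log\E e^{W}=\log\E e^{\widehat W_{h_0}}+Q_\infty-Q_{h_0}+O(L_0^{-1/5}),
\]
uniformly in $N$.
\end{prop}

\begin{proof}
Let $h$ decrease from $N^3$ to $h_0$, and write $L=N\min(h,1)$. At $h=N^3$ the differences $W_h-W$ and $Q_h-Q_\infty$ are $O(N^{-2})$. The estimates below are uniform over shifts of the stated size.

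\emph{Step 1: the weighted measure.} Let $\E_h$ denote expectation with the weight $e^{W_h}/\E e^{W_h}$. Write $\Lambda(t,w)-\Lambda(t,w+ih)$ as the integral of its derivative. Lemma \ref{conc} and Jensen's inequality give $\log\E e^{2W_h}\le C\log^2L$ and $\log\E e^{W_h}\ge\E W_h\ge-C$. H\"older's inequality with an exponent $\ell$ of order $\log^2L$ then shows that
\begin{equation}\label{tilt}
A\prec b\quad\Longrightarrow\quad\E_h|A|\le C(\log L)^Cb .
\end{equation}

The exponent $W_h$ is a finite sum of terms $\tX_t(\phi)$. Each $\phi$ is either a rescaled $f(s,\cdot)$, or $2\Real c_a\phi_a$ with $\phi_a(y)=\log\frac{w_a-y}{w_a+ih-y}$. Since $|\phi_a'(y)|\le\int_0^h|w_a+iv-y|^{-2}dv$, Lemma \ref{conc} gives in both cases
\begin{equation}\label{mass}
X_t(|\phi'|)+\int|\phi'|\rho\prec N\log L .
\end{equation}

\emph{Step 2: the flow.} We have $h\partial_hW_h=2\Real\sum_a\kappa_a\,\zeta\partial_\zeta\Lambda$, the derivatives being taken at the points $(t_a,w_a+ih)$. Here $|\kappa_a|\le CL/N$ and $D(w_a+ih)\ge L/C$. Let $z_a^t$ be the paths of Section 4 through these points, and set
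\[
\xi(t,y)=2\Real\sum_a\kappa_a\frac{y(1-y)}{N(z_a^t-y)} .
\]
Then $|\xi|\le C/N$, and $\xi$ is Lipschitz in $(t/N,y)$ with constant $C/L$. Apply Proposition \ref{ibp} with $F=e^{W_h}$, taking $\pi_y$ proportional to $\phi'(y)$. By (\ref{tilt}) and (\ref{mass}),
\[
\E_h[h\partial_hW_h]=\sum_\phi\E_hX_t(\phi'\xi)+O(L^{-1/4}).
\]
Now let $x_j=\Real z_j$ move according to
\[
h\,\frac{dx_j}{dh}=V_j:=\xi(t_j,x_j),
\]
starting from its given value at $h=N^3$, with $\xi$ computed from the current positions. The total shift is $O(N^{-1}\log N)$. A function $\phi$ carried with velocity $V$ adds $-V\tX_t(\phi')$ to the derivative of $W_h$. Along the flow, therefore,
\begin{equation}\label{der}
h\frac d{dh}\log\E e^{W_h}=\sum_\phi\Big(\int\phi'\xi\rho+\E_h\tX_t\big(\phi'(\xi-V)\big)\Big)+O(L^{-1/4}).
\end{equation}
By (\ref{cov}), the integrals $\int\phi'\xi\rho$ belonging to the insertions add up to $h\partial_hQ_h$.

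\emph{Step 3: the other terms of (\ref{der}) are $O(L^{-1/4})$.} Suppose first that $\phi$ comes from $f$. In the local coordinate,
\[
|\phi'(\xi-V)|\le\frac{C\min(1+|Y|,L)}{L(1+Y^2)}\le\frac CL\int_1^L\frac{dv}{v^2+Y^2},
\]
so $\tX_t(\phi'(\xi-V))\prec L^{-1}\log L$ by Lemma \ref{conc}. Also $\int_\R\phi'=0$, and $\xi\rho$ differs from its value at $Y=0$ by at most $C\min(1,|Y|/L)$. Hence $\int\phi'\xi\rho=O(L^{-1}\log L)$.

Next take an insertion at $w=w_a$, with $x=\Real w$. Since $V-\xi(t,x)=O(1/(NL))$, (\ref{mass}) lets us replace $V$ by $\xi(t,x)$. The function $\psi=\phi_a'\cdot(\xi(t,\cdot)-\xi(t,x))$ satisfies
\[
|\psi(y)|\le\frac CL\,\frac h{|x+ih-y|},\qquad\text{so that}\qquad\E X_t(|\psi|^2)\le C/L .
\]
For real $\varphi$ the inequality $\det(1+A)\le e^{\operatorname{Tr}A}$ gives $\E e^{X_t(\varphi)}\le\exp\E X_t(e^\varphi-1)$. Applying this to the real and imaginary parts of $\pm\sqrt L\psi$ yields $X_t(\psi)^\circ\prec L^{-1/2}$.

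It remains to bound $\E\tX_t(\psi)$. Put $\hat e(z)=z(1-z)e_t(z)$, so that $|\hat e(z)|\le CN(1+|z|)/D(z)^2$. By partial fractions,
\begin{equation}\label{dd}
\E\tX_t\Big(\frac{\kappa\,y(1-y)}{N(z-y)(w'-y)}\Big)=\frac\kappa N\,\frac{\hat e(z)-\hat e(w')}{w'-z}.
\end{equation}
We need this for the poles $z$ of $\xi$, where $D(z)\ge L/C$, and for $w'=w$ or $w+ih$. If $D(w')\ge\sqrt L$ then (\ref{dd}) is $O(1/L)$; when $w'$ is close to $z$ use Cauchy's estimate. The term $\xi(t,x)e_t(w')$ is then $O(1/L)$ too. If $D(w)<\sqrt L$, the terms containing $\hat e(z)$ are still $O(1/L)$, and those containing $e_t(w)$ combine to
\[
(\xi(t,w)-\xi(t,x))\,e_t(w)=O(L^{-1/2}),
\]
with $\xi$ continued as a rational function. So $\tX_t(\psi)\prec L^{-1/2}$, and (\ref{tilt}) completes this step.

\emph{Step 4: the motion hardly changes the quadratic form.} Let $P=(t,w)$ and $P'=(t',w')$ be two insertions, either of which may be raised by any height. Let them move with velocities $V$ and $V'$, and put $\Delta=\min(1,|t-t'|/N+|w-\bar w'|)$. Then $\Delta\ge1/(CN)$ and $|V-V'|\le C\Delta/L$.

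The gradient of $\Gamma(P,P')$ is bounded. In $\Gamma(P,\bar P')$ the argument of the logarithm has modulus at least $\Delta/C$. The function $\partial_w\log\zeta=((w-\mu_t)^2-R_t^2)^{-1/2}$ is bounded and Lipschitz above the bulk, and purely imaginary on it. Therefore
\[
\Big|V\partial_w\log\zeta(P)+V'\,\overline{\partial_w\log\zeta(P')}\Big|\le C\Delta/L .
\]
So every term of (\ref{Q}) changes at rate $O(1/L)$ per unit of $\log h$.

Combining the steps, $\log\E e^{W_h}-Q_h$ changes along the flow at rate $O(L^{-1/4})$. Integration over $\log h$ gives $O(L_0^{-1/5})$. By Step 4 again, undoing the shifts in $Q_{h_0}$ costs no more than this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to a subsequence, assume that $\rho(P_j)/N\to\rho_j$ for $j\le\nu$.

Suppose first that the $\cO_j$ are regular, and fix $L_0$. In $\widehat W_{h_0}$ the terms with $j>\nu$ tend to zero and have bounded exponential moments, by Lemma \ref{conc}. The Lipschitz bound on $\xi$ shows that the flow changes mutual distances by bounded factors, so the points with $j\le\nu$ remain separated. Hence Lemma \ref{trunc} gives
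\[
\E e^{\widehat W_{h_0}}\longrightarrow\prod_{j\le\nu}\E_{\gamma_j}\exp\cO_j^{\rho_jL_0}.
\]

The difference $Q_\infty-Q_{h_0}$ is the form (\ref{Q}) with each $\Gamma$ replaced by $\Gamma_{01}+\Gamma_{10}-\Gamma_{11}$, where a subscript $1$ marks an insertion raised by $h_0$. By the bounds in Step 4, this combination differs by $o(1)$ from the value of $\Gamma$ at the corresponding points $P_j$, except for the conjugated terms within one cluster. For those we use
\begin{equation}\label{diag}
\Gamma\big((t,x+ih),(t,x-ih')\big)=-\log\frac{h+h'}{R_t\sin\theta}+o(1)\qquad(h,h'\to0).
\end{equation}
Offsets of size $O(1/N)$ contribute $O(1/L_0)$, so the combination is $\log(2R_t\sin\theta/h_0)+O(1/L_0)+o(1)$. The leading term equals $\Gamma(P_j,\bar P_j)-\log(\pi\rho_jL_0)+o(1)$. Proposition \ref{flow} now reads
\[
\log\E e^W-Q=\sum_{j\le\nu}\log\Big((\pi\rho_jL_0)^{-|c_j|^2}\E_{\gamma_j}\exp\cO_j^{\rho_jL_0}\Big)+O(L_0^{-1/5})+o(1).
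\]
The left side does not depend on $L_0$. Taking one point, we see that each logarithm on the right is Cauchy as $L_0\to\infty$. This proves (\ref{Z}) and (\ref{mainf}) for regular observables.

For general $\cO_j$ use (\ref{split}), and weight the process by the exponential of the regular part of $W$. By the case just proved, the local processes converge under this measure to independent limits $\Pi_j$, with bounded exponential moments. Indeed the Laplace functional of $\tX(f)$, for $f\in C_c^1$, tends to $\cZ_{\gamma_j}(\cO_{j,\rm reg}+\tX(f))/\cZ_{\gamma_j}(\cO_{j,\rm reg})$.

We claim that under $\Pi_j$ each fixed position is almost surely unoccupied. Translating $\cO_{j,\rm reg}$ by $v\in\R$ translates $\Pi_j$, since (\ref{Z}) is translation invariant. It also changes the exponent by a regular observable of charge zero. The density of the new weighted measure with respect to the old one is thus bounded in $L^2$, by the regular case. So every translate of $\Pi_j$ is absolutely continuous with respect to $\Pi_j$. If one position were occupied with positive probability, so would be every position on its line, which is impossible.

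Consequently $\exp\sum_j\tX(g_j)$ converges in law under the weighted measure to a product of independent, almost surely positive variables. It is uniformly integrable, because the $g_j$ are bounded above. This gives (\ref{mainf}) with positive constants in place of the $\cZ_{\gamma_j}(\cO_j)$, each depending only on $\gamma_j$ and $\cO_j$.

To identify the constant, let $L=L(N)$ run through any given sequence tending to infinity, so slowly that the error in Lemma \ref{trunc} remains a factor $1+o(1)$. Apply (\ref{mainf}) to $\cO^L$, treating its extra insertions as points with $j>\nu$. By (\ref{diag}), $Q=|c|^2\log(\pi L)+o(1)$. Hence the limit (\ref{Z}) exists and equals the constant.
\end{proof}

\section{Conditioning and multiplicative chaos}

The bulk limit of \cite{FFN} forgets which beads are seen in the window. This information is the integer $H(t,x)$, whose fluctuations are of order $\sqrt{\log N}$. We can now determine how far it may be prescribed without changing the limit.

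\begin{thm}\label{cond}
Let $(t,x)\in\cB$ with $\gamma(t,x)\to\gamma$, and put
\[
\sigma^2=\frac1{2\pi^2}\log\big(4\pi\rho(t,x)R_t\sin^2\theta\big).
\]
Let $n_N$ be integers such that $a_N=\sigma^{-2}\big(n_N-\int_x^1\rho(t,y)\,dy\big)\to a\in\R$. Then
\[
\mathbb P\big(H(t,x)=n_N\big)\sim\Big|G\Big(1+\frac{ia}{2\pi}\Big)\Big|^2\,\frac{e^{-a_N^2\sigma^2/2}}{\sqrt{2\pi\sigma^2}} .
\]
Conditionally on this event the local process converges in law. The limit is Boutillier's process (\ref{J}) if and only if $a=0$.
\end{thm}

\begin{proof}
Weight the process by $e^{\tX(f)}$, with $f\in C_c^1$ in local coordinates. We first show by cluster swapping \cite{Sh} that $H(t,x)$ has a log-concave distribution. Interlacing says that $H(t+1,y)-H(t,y)$ lies in $\{0,1\}$ for $t<q$, and in $\{-1,0\}$ for $t\ge q$. Take two independent copies $H,H'$ and condition on $H+H'$. The possible differences $H-H'$ vanish on the boundary and jump by $\pm1$ at each bead. Between neighbouring lines they change by $\pm1$ or $0$, according as $H+H'$ changes by an odd or an even amount. All are equally likely, since they only redistribute the same bead positions between the copies.

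Thicken each line to a strip. The bead positions are distinct, so the regions where $H+H'$ is odd and even are separated by disjoint simple loops. Thus $H-H'$ is the sum of the indicators of their interiors, with independent signs. At $(t,x)$ the value $0$ is then at least as likely as the value $2$, which gives $\mathbb P(H=m)^2\ge\mathbb P(H=m+1)\,\mathbb P(H=m-1)$. There are no internal zeros, by (\ref{JUE}).

Let $\cO_a$ be the single insertion $(0,0,-ia/2\pi)$, whose value is $a(H-\int_x^1\rho)$. Theorem \ref{main} gives, for any sequence $a_N'\to a$,
\[
\E\exp\big(\cO_{a_N'}+\tX(f)\big)\sim e^{a_N'^2\sigma^2/2}\,\cZ_\gamma\big(\cO_a+\tX(f)\big).
\]
Taking $a_N'=a_N+v/\sigma$ shows that $(H-n_N)/\sigma$ is asymptotically standard normal under the weight $\exp(\cO_{a_N}+\tX(f))$. For log-concave distributions without internal zeros, a central limit theorem with $\sigma\to\infty$ implies the local one \cite{Be}. Removing the weight $e^{\cO_{a_N}}$, we obtain
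\[
\E\big[e^{\tX(f)};\,H=n_N\big]\sim\cZ_\gamma\big(\cO_a+\tX(f)\big)\,\frac{e^{-a_N^2\sigma^2/2}}{\sqrt{2\pi\sigma^2}}.
\]
With (\ref{barnes}) this gives the first assertion. It also shows that the conditioned local process has the same limit as the process weighted by $e^{\cO_a}$. For $a=0$ this is (\ref{J}).

Let $A$ be the number of beads in $\{0\}\times(0,1]$. The translate of $\cO_a$ by one unit is $\cO_a-a(A-1)$, and $\cZ_\gamma$ is translation invariant. If the limit were (\ref{J}), we would get $\E_\gamma e^{-a(A-1)}=1$. For $a\ne0$ this contradicts Jensen's inequality.
\end{proof}

Finally, suppose that $p/N$ converges. The support of the beads, in the coordinates $P=(t/N,x)$, tends to an ellipse with interior $\mathcal E$. We round $t$ down to an integer. Fix $c\ne0$ with $\Real c\ge0$, and put
\[
\beta=\sqrt2\,|c|,\qquad \Phi_r(P)=\frac2\beta\Real\big(c\,\Lambda(t,x+ir)\big),\qquad \mathsf W_r(P)=\frac{e^{\beta\Phi_r(P)}}{\E e^{\beta\Phi_r(P)}} .
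\]
For real $c$, $\mathsf W_0$ is the normalized power $2c$ of the modulus of the characteristic polynomial. By Theorem \ref{main} the family $(\Phi_r)_{0<r\le1}$ converges to a centred Gaussian field, whose covariance is the limit of $\Real\big((c/\bar c)\Gamma(P,P')+\Gamma(P,\bar P')\big)$. Its boundary value at $r=0$ is logarithmically correlated.

\begin{thm}\label{gmc}
If $|c|<\sqrt2$, the measures $\mathsf W_0(P)\,dP$ converge in law, for the vague topology on $\mathcal E$, to the multiplicative chaos of this field with parameter $\beta$. If $|c|\ge\sqrt2$ they tend to zero in probability.
\end{thm}

\begin{proof}
Every sequence of configurations has a subsequence covered by Theorem \ref{main}. Hence, uniformly on compact subsets of $\mathcal E$,
\begin{equation}\label{unif}
\log\E\exp\sum_ib_i\Phi_{r_i}(P_i)=\frac12\sum_{i,j}b_ib_j\log\frac1{|P_i-P_j|+r_i+r_j+1/N}+O(1),
\end{equation}
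for fixed real $b_i$ and $r_i\in\{0\}\cup[1/N,1]$, with $b_i\ge0$ when $r_i=0$. Fix $0\le\varphi\in C_c(\mathcal E)$.

For $\beta<2$ we follow Berestycki \cite{Ber}. Choose $\alpha\in(\beta,2\beta)$ with $\eta:=\beta^2-(2\beta-\alpha)^2/2<2$. Let $\mathsf W'_\epsilon(P)$ be $\mathsf W_\epsilon(P)$ restricted to the event
\[
\Phi_{e^{-j}}(P)\le\alpha j\qquad\text{for all integers }j_0\le j\le-\log\max(\epsilon,1/N).
\]
By (\ref{unif}) and Markov's inequality with exponent $\alpha-\beta$, the $j$th constraint removes at most $Ce^{-(\alpha-\beta)^2j/2}$ from the mean. So the restriction costs little in $L^1$ when $j_0$ is large. Now use only the constraint at the scale $\max(|P-P'|,\epsilon,1/N)$, with exponent $-(2\beta-\alpha)$. Then (\ref{unif}) gives
\[
\E\,\mathsf W'_\epsilon(P)\mathsf W'_\epsilon(P')\le C(j_0)|P-P'|^{-\eta}\qquad(\epsilon\ge0).
\]
Thus $\E[(\mathsf W_0'-\mathsf W_\epsilon')(P)(\mathsf W_0'-\mathsf W_\epsilon')(P')]$ has an integrable upper bound.

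Fix $P\ne P'$ and expand this expectation into four terms. In each, the constraints with $j>j_1$ can be dropped at a cost $C(P,P')e^{-j_1/C}$, as above. By Theorem \ref{main}, the weight $\mathsf W_{\epsilon_1}(P)\mathsf W_{\epsilon_2}(P')$ has convergent mean, and under it the finitely many constrained variables are asymptotically Gaussian. All limiting parameters are continuous at $\epsilon_1=0$ and $\epsilon_2=0$. So the four terms cancel as $N\to\infty$ and then $\epsilon\to0$. Fatou's lemma, followed by $j_0\to\infty$, gives
\[
\lim_{\epsilon\to0}\limsup_{N\to\infty}\E\Big|\int\varphi\,(\mathsf W_0-\mathsf W_\epsilon)\Big|=0 .
\]
For fixed $\epsilon>0$ the second moments of $\mathsf W_\epsilon$ are bounded. Approximating $\int\varphi\mathsf W_\epsilon$ by an average over independently sampled points, we see that it converges in law to its Gaussian counterpart. The argument above, applied to the Gaussian field, shows that these counterparts converge in $L^1$ as $\epsilon\to0$. Their limit is the multiplicative chaos, which does not depend on the regularization \cite{Sha}.

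For $\beta\ge2$ take, for each $j$, an $e^{-j}$-dense set of $O(e^{2j})$ points in the support of $\varphi$. By (\ref{unif}) with exponent $2$, the probability that $\Phi_{e^{-j}}>2j+\log j$ at one of them, for some $j_0\le j\le j_1$, is $O(1/j_0)$. Under the weight $\mathsf W_0(P)$, the values at the points nearest to $P$ tend to Gaussians with means $\beta j+O(1)$ and covariances $\min(j,j')+O(1)$. Along a sparse sequence of $j$ they are nearly independent, and each exceeds $2j+\log j$ with probability at least $1/3$. So the mean of $\int\varphi\mathsf W_0$ off the exceptional event tends to zero as $N\to\infty$ and then $j_1\to\infty$. Letting $j_0\to\infty$ completes the proof.
\end{proof}

\end{document}
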